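\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
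\newcommand{\fn}{\mathfrak{n}}
\numberwithin{equation}{section}

\title[Algebraic envelopes of quandle varieties]
{Algebraic envelopes of quandle varieties\\ and their modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a quandle variety over an algebraically closed field of any
characteristic. We prove that its group of transvections is an algebraic group,
with no assumption on orbits or singularities. Hence $Q$ and all its modules come
from algebraic groups. The same finiteness holds for every non-degenerate solution
of the Yang--Baxter equation on a variety. We also prove that a connected smooth
quandle in which every point is an isolated fixed point of its symmetry is a
regular $s$-manifold.
\end{abstract}

\maketitle

\section{Introduction}

Loos (\cite{Loos1969}) showed that a symmetric space is determined by the binary
operation $x\rhd y=s_x(y)$ formed from its point reflections. Fedenko and Kowalski
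(\cite{Fedenko1977}, \cite{Kowalski1980}) extended his theory to regular
$s$-manifolds. These are the smooth quandles in which every $1-d_xs_x$ is
invertible. The whole theory rests on a finiteness theorem: the transformations
$s_xs_y^{-1}$ generate a finite dimensional group $\Tr(Q)$, the group of
transvections. Its infinitesimal counterpart is the standard enveloping Lie
algebra $L(T)$ of the Lie-Yamaguti algebra $T=T_qQ$.

Takahashi has studied how far such an envelope controls a quandle and its modules.
He related regular modules over a regular $s$-manifold to representations of its
infinitesimal $s$-manifold (\cite{Takahashi2021}), and proved that these come from
representations of $L(T)$ if $L(T)$ is semisimple
(\cite[Corollary 6.8]{Takahashi2024}). Behind these results lies a more basic
question. Does a geometric quandle, together with its modules, always come from a
finite dimensional group?

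The answer is known to be positive when there is a large orbit. Ishikawa
(\cite{Ishikawa2018}) treated connected transitive smooth quandles. Takahashi
(\cite{Takahashi2016}) treated quandle varieties which are normal, have a dense
orbit and are defined in characteristic $0$. Without a condition on orbits the
answer is negative for smooth and for holomorphic quandles
(Example \ref{ex_sharp}).

Our main result is that in algebraic geometry no condition is needed.
\emph{For every quandle variety $Q$, in every characteristic, $\Tr(Q)$ is an
algebraic group}, and the same is true for the group induced on any variety on
which $Q$ acts (Theorem \ref{thm_quandle}). So quandle varieties are exactly the
$G$-varieties with a suitable equivariant map to a twisted copy of an algebraic
group $G$. We deduce that every module over $Q$ is obtained from a finite
dimensional representation of such a group and an equivariant factorization of the
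operators $1-s_x$ (Theorem \ref{thm_module}). This is a global form of the
description in \cite{Takahashi2024} which needs neither semisimplicity, regularity
nor transitivity.

Quandles give one class of the set-theoretic solutions of the Yang--Baxter
equation, whose study was proposed by Drinfeld (\cite{Drinfeld1992}) and related to
abstract groups in \cite{ESS1999} and \cite{LYZ2000}. Our method covers all
non-degenerate solutions on varieties: \emph{the permutation group of such a
solution has a connected algebraic normal subgroup with cyclic quotient}
(Corollary \ref{cor_yb}).

These results follow from a necessary and sufficient condition for an irreducible
family of automorphisms of a variety to generate an algebraic group
(Theorem \ref{thm_criterion}). There are two close antecedents. Cohen and Draisma
(\cite{CD2003}) and Kraft and Zaidenberg (\cite{KZ2024}) gave criteria in terms of
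Lie algebras of vector fields, for affine varieties in characteristic $0$. Vector
fields do not suffice in characteristic $p$, and we use differential operators of
all orders. Cantat, Regeta and Xie (\cite{CRX2023}) proved that an irreducible
commuting family of automorphisms of an affine variety, containing the identity,
generates an algebraic group. We extend this to all varieties
(Theorem \ref{thm_comm}) and reduce the general case to it.

Finally we return to the definition of a regular $s$-manifold. Loos required only
that $x$ be an isolated fixed point of $s_x$. This is equivalent to the
invertibility of $1-d_xs_x$ if the symmetries preserve an affine connection. What
isolatedness implies without a connection is a question going back to Kowalski
(\cite{Kowalski1980}), and an algebraic version was partly answered in
\cite[\S5]{Takahashi2016}. We show that it implies both regularity and
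transitivity, for connected smooth quandles and for quandle varieties in
characteristic $0$ (Theorem \ref{thm_isolated}, Corollary \ref{cor_isolated}). It
does not imply regularity in characteristic $p$.

Section 2 contains general facts on families of automorphisms. Section 3 treats
commuting families. In section 4 we prove the criterion and apply it to the
Yang--Baxter equation. Quandle varieties and their modules are described in
section 5, and isolated fixed points are studied in section 6.

\section{Families of automorphisms}

Let $k$ be an algebraically closed field. A variety is an integral separated scheme
of finite type over $k$, and points are $k$-points unless stated otherwise. We fix
a variety $X$.

\subsection{Generated groups and stabilizers}

\begin{definition}
(1)
A \emph{family} is a map $f\colon V\to\Aut(X)$, $v\mapsto f_v$, from a variety $V$
such that $(v,x)\mapsto(v,f_v(x))$ is an automorphism of $V\times X$.

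(2)
A subgroup $G\subseteq\Aut(X)$ is \emph{algebraic} if it has a structure of a
connected algebraic group for which the action on $X$ is a morphism and every
family with values in $G$ is a morphism to $G$.

(3)
For a family $f$, let $S=\{f_vf_w^{-1}\mid v,w\in V\}$, and let $G(f)$ be the group
generated by $S$. Note that $1\in S=S^{-1}$. The set $S^m$ is the image of
\[
h_m\colon V^{2m}\to G(f),\qquad
(v_1,w_1,\dots,v_m,w_m)\mapsto f_{v_1}f_{w_1}^{-1}\cdots f_{v_m}f_{w_m}^{-1}.
\]
A \emph{word family} is the composite of some $h_m$ with a morphism from a variety
to $V^{2m}$.

(4)
An action of $G(f)$ on a variety $Y$ is \emph{regular} if
$(v,w,y)\mapsto f_vf_w^{-1}y$ is a morphism.
\end{definition}

Products, inverses and $G(f)$-translates of word families are word families. If $t$
is a word family containing $1$, then the group it generates is $G(t)$, and word
families for $t$ are word families for $f$.

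\begin{theorem}[Ramanujam \cite{Ramanujam1964}]\label{thm_ram}
Let $G\subseteq\Aut(X)$ be a subgroup. Assume that each element of $G$ lies in a
family in $G$ containing $1$, and that the injective families $W\to G$ have bounded
$\dim W$. Then $G$ is algebraic.
\end{theorem}

\begin{corollary}\label{cor_bounded}
The group $G(f)$ is algebraic if and only if $G(f)=S^m$ for some $m$. This can be
checked over any algebraically closed extension of $k$.
\end{corollary}
\begin{proof}
Let $G(f)=S^m$ and let $g\colon W\to G(f)$ be an injective family. The closed set
$\{(w,u)\mid g_w=h_m(u)\}$ maps onto $W$ and injectively to $V^{2m}$. So
$\dim W\le 2m\dim V$, and Theorem \ref{thm_ram} applies. The converse is a standard
fact on algebraic groups. The equality $S^{m+1}=S^m$ says that a certain closed
subset of $V^{2m+2}\times V^{2m}$ projects onto the first factor, and this is
unaffected by extending $k$.
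\end{proof}

For a subgroup $H\subseteq G(f)$, let $H^\circ$ be the union of the word families
which lie in $H$ and contain $1$. It is a subgroup of $H$. Part (1) of the next
proposition is well known (see \cite[\S3]{Takahashi2016}).

\begin{proposition}\label{prop_stab}
Let $G=G(f)$ act regularly on a variety $Y$, and let $y\in Y$.

(1) The orbit $Gy$ is a locally closed subvariety of $Y$.

(2) We have $G=S^lG_y^\circ$ for some $l$.

(3) The group $G_y^\circ$ has finite index in $G_y$, and is generated by a single
word family containing $1$.
\end{proposition}
\begin{proof}
(1)
Put $m=\dim Y+1$. The closures of the sets $S^iy$ are irreducible and increasing,
and are $G$-stable as soon as two consecutive ones agree. So the constructible set
$S^my$ is dense in $\overline{Gy}$, and hence $Gy$ is open in $\overline{Gy}$. In
the same way $S^my'$ is dense in $Gy$ for every $y'\in Gy$.

\smallbreak
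(2)
Given $g\in G$, choose $j>m$ with $S^mg\subseteq S^j$. Consider
\[
\pi\colon V^{2j}\to Gy,\quad u\mapsto h_j(u)y,
\qquad W=V^{2m}\times\{(v_0,\dots,v_0)\}\subseteq V^{2j},
\]
where $v_0\in V$ is fixed. The subvariety $W$ dominates $Gy$. The generic fiber of
$\pi$ is irreducible, so the Galois group permutes the irreducible components of
the geometric generic fiber transitively. One of them meets $W$, and hence all do.
It follows that over a dense open set $U\subseteq Gy$, every irreducible component
of every fiber meets $W$.

Choose $a\in S^m$ with $agy\in U$, and write $ag=h_j(u)$. Let $C$ be an irreducible
component through $u$ of the fiber of $\pi$, and take $u'\in C\cap W$. Then
$c\mapsto h_j(u')^{-1}h_j(c)$ is a word family $C\to G_y$ containing $1$. Therefore
$ag\in S^mG_y^\circ$, and so $G=S^{2m}G_y^\circ$.

\smallbreak
(3)
The set $G_y\cap S^{4m+1}$ is the image of a closed subset of $V^{8m+2}$. So it is
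a finite union of word families $T_i$, each contained in one coset of $G_y^\circ$.
By (2) they meet all the cosets in $G_y$, so the index is finite. By (2) and
Schreier's lemma, $G_y^\circ$ is generated by $G_y^\circ\cap S^{4m+1}$, which is
the union of the $T_i$ lying in $G_y^\circ$. For each such $T_i$ choose
$t_i\in T_i$ and a word family $T_i'$ in $G_y$ containing $1$ and $t_i^{-1}$. The
product of the families $T_iT_i'$ contains $1$ and generates $G_y^\circ$.
\end{proof}

\subsection{Differential operators of a family}

Let $\Diff(X)=\bigcup_n\mathrm{Hom}(\mathcal{P}^n_X,\mathcal{O}_X)$ be the algebra
of global differential operators in the sense of Grothendieck, where
$\mathcal{P}^n_X$ is the sheaf of principal parts. The group $\Aut(X)$ acts on it
by $g\cdot D=(g^{-1})^*\circ D\circ g^*$.

Let $R$ be a finitely generated $k$-algebra and $J$ an ideal with $J^{n+1}=0$. Let
$\gamma$ be an $R$-automorphism of $X_R$ which is the identity modulo $J$. The ring
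homomorphism $\gamma^*\colon\mathcal{O}_X\to R\otimes\mathcal{O}_X$ is congruent to
the inclusion modulo $J$, so it is a differential operator of order at most $n$.
Since $\mathcal{P}^n_X$ is coherent and $X$ is noetherian, we have
$\gamma^*\in R\otimes\Diff(X)$.

\begin{definition}
For a family $f\colon V\to\Aut(X)$, let $\cD_n(f)$ be the smallest subspace of
$\Diff(X)$ such that $(f_wf_v^{-1})^*\in R\otimes\cD_n(f)$ whenever $J^{n+1}=0$ and
$v,w\in V(R)$ agree modulo $J$.
\end{definition}

Thus $\cD_n(f)$ is spanned by the Taylor coefficients of order at most $n$ of
$f_wf_v^{-1}$ along the diagonal $w=v$. We have
$k=\cD_0(f)\subseteq\cD_1(f)\subseteq\cdots$.

\begin{lemma}\label{lem_diff}
(1) The space $\cD_n(f)$ is finite dimensional, and its formation commutes with
extension of $k$.

(2) Let $\cE_0\subseteq\cE_1\subseteq\cdots$ be subspaces of $\Diff(X)$ with
$\cD_n(f)\subseteq\cE_n$ and $\cE_m\cE_n\subseteq\cE_{m+n}$. If $J\subseteq R$ is
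nilpotent, then
\[
\Gamma(R,J)=1+\sum_{j\ge1}J^j\otimes\cE_j
\]
is a group. It contains $(f_wf_v^{-1})^*$ whenever $v,w\in V(R)$ agree modulo $J$.
\end{lemma}
\begin{proof}
(1)
Cover $V$ by finitely many affine open sets $V_i$. Locally on $\mathrm{Spec}\,R$,
the pair $(v,w)$ factors through the $n$-th infinitesimal neighborhood of the
diagonal in some $V_i\times V_i$. So $\cD_n(f)$ is determined by these finitely
many universal cases, each of which involves finitely many operators.

(2)
The sum is a nilpotent algebra without unit, so $\Gamma(R,J)$ is a group. Expand
$(f_wf_v^{-1})^*$ in a basis adapted to the filtration $\cD_j(f)$. Reduction modulo
$J^j$ shows that the coefficient of a basis element outside $\cD_{j-1}(f)$ lies in
$J^j$. The operator is $1$ modulo $J$, so it lies in $\Gamma(R,J)$.
\end{proof}

\section{Commuting families}

The following theorem is due to Cantat, Regeta and Xie (\cite{CRX2023}) for affine
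$X$. As they do, we pass to a generic orbit.

\begin{theorem}\label{thm_comm}
Let $f$ be a family of automorphisms of a variety $X$. If $G(f)$ is commutative,
then it is algebraic.
\end{theorem}

We first recall how maps to the simplest commutative groups descend to $k$.

\begin{lemma}\label{lem_descent}
Let $K\supseteq k$ be algebraically closed, and let $E$ be $\mathbb{G}_a$,
$\mathbb{G}_m$ or an abelian variety over $K$. Let $W$ be a $k$-variety, $w_0\in W$,
and $\varphi\colon W_K\to E$ a morphism sending $w_0$ to the identity. Then there
are a connected commutative algebraic $k$-group $H$, a morphism $\psi\colon W\to H$
and a homomorphism $\theta\colon H_K\to E$ with $\varphi=\theta\circ\psi_K$.
\end{lemma}
\begin{proof}
For $\mathbb{G}_a$, use $\mathcal{O}(W_K)=K\otimes\mathcal{O}(W)$ and take
$H=\mathbb{G}_a^r$. For $\mathbb{G}_m$, the unit $\varphi$ comes from a unit on
$W\times W'$ for some $k$-variety $W'$. Such a unit is a product of units on the
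two factors (\cite{Rosenlicht1961}). Since $\varphi(w_0)=1$, it follows that
$\varphi$ is defined over $k$. For an abelian variety, let $\psi$ be the universal
pointed morphism from $W$ to an abelian variety (\cite{Serre1959}). It remains
universal after any separable extension of the base field (\cite{ACV}), and $K/k$
is separable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_comm}]
Put $A=G(f)$. Let $K$ be an algebraic closure of $k(X)$ and $\xi\in X(K)$ the
generic point. The group $G(f_K)$ is commutative, so the stabilizer of $\xi$ acts
trivially on the orbit of $\xi$. By Proposition \ref{prop_stab} and
Corollary \ref{cor_bounded}, the group induced on this orbit is a connected
commutative algebraic $K$-group $\cG$. An automorphism of $X$ is determined by its
value at $\xi$, so we may regard $A$ as a subgroup of $\cG(K)$. Every word family
$W\to A$ extends to a morphism $W_K\to\cG$.

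By Chevalley's structure theorem there are closed connected subgroups
$\cG=\cG_0\supseteq\dots\supseteq\cG_r=1$ such that each $E_i=\cG_i/\cG_{i+1}$ is
as in Lemma \ref{lem_descent}. Starting from $A_0=A$, we construct subgroups
$A_i\subseteq A\cap\cG_i(K)$, each generated by a word family containing $1$, such
that $A=S^{l_i}A_i$ for some $l_i$.

Let $t\colon W\to A_i$ be the generating family. Since $W(k)$ is dense in $W_K$, it
gives a morphism $W_K\to\cG_i\to E_i$. Write this as $\theta\circ\psi_K$ with
$\psi\colon W\to H$ as in the lemma. The subgroup $N=H(k)\cap\Ker\theta$ is closed
in $H$. The image of $A_i$ in $E_i(K)$ lies in $\theta(H(k))\cong(H/N)(k)$, so
$A_i$ acts on the $k$-variety $H/N$ by translations. This action is regular because
$t_w$ acts by $\psi(w)$. The stabilizer of the origin is $A_i\cap\cG_{i+1}(K)$, and
Proposition \ref{prop_stab} provides $A_{i+1}$.

As $A_r=1$, we get $A=S^{l_r}$, and Corollary \ref{cor_bounded} applies.
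\end{proof}

\section{A criterion for algebraicity}

\begin{theorem}\label{thm_criterion}
Let $f$ be a family of automorphisms of a variety $X$, and let $G=G(f)$. The
following are equivalent.
\begin{enumerate}
\item[(a)] The group $G$ is algebraic.
\item[(b)] For every $n$, the span of $G\cdot\cD_n(f)$ is finite dimensional.
\end{enumerate}
\end{theorem}
\begin{proof}
If $G$ is algebraic, then $G\cdot\cD_n(f)$ lies in the space $\cD_n$ of the family
$G\to\Aut(X)$, and (b) follows.

Assume (b). Let $\cE_n$ be the span of the products $D_1\cdots D_j$ with
$D_i\in G\cdot\cD_{n_i}(f)$ and $\sum n_i\le n$. These spaces are finite
dimensional and $G$-stable, and they satisfy the hypotheses of
Lemma \ref{lem_diff} (2). All this persists after extending $k$, since $k$-points
are dense in $V$. By Corollary \ref{cor_bounded} we may assume that $k$ is
uncountable.

The functionals $D\mapsto(Du)(x)$, for $x\in X$ and $u\in\mathcal{O}_{X,x}$, span
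the dual of $\cE_n$. As $g$ runs through a family,
$((g\cdot D)u)(x)=D(u\circ g)(g^{-1}x)$ is a regular function of the parameter.
Hence $G$ acts regularly on $\mathrm{GL}(\cE_n)$ by left multiplication. Put
\[
N_n=\Ker(G\to\mathrm{GL}(\cE_n))^\circ .
\]
These groups decrease with $n$. By Proposition \ref{prop_stab}, each is generated
by a word family containing $1$, and $G=S^lN_n$ for some $l$. We will show that
some $N_n$ is commutative.

\smallbreak
\emph{Step 1.}
Let $h\colon W\to G$ be a word family with $h(w_0)=1$. Let $h_R$ be its restriction
to $R=\mathcal{O}_{W,w_0}/\fm^{n+1}$, and let $J$ be the maximal ideal of $R$. We
claim that
\begin{equation}\label{eq_taylor}
h_R^*-1\in J\otimes\cE_n .
\end{equation}
Indeed, $h_R$ is a product of factors $f_{v'}f_{w'}^{-1}$ with $v',w'\in V(R)$. If
$v,w\in V$ are the underlying points, then
\[
f_{v'}f_{w'}^{-1}=(f_{v'}f_v^{-1})(f_vf_w^{-1})(f_wf_{w'}^{-1}).
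\]
The outer terms give elements of $\Gamma(R,J)$. The middle terms lie in $G$, which
normalizes $\Gamma(R,J)$, and their product is $h(w_0)=1$. So
$h_R^*\in\Gamma(R,J)$, which proves the claim.

\smallbreak
\emph{Step 2.}
Fix $x\in X$. We show that $G_x^\circ$ fixes the orbit $N_nx$ pointwise for large
$n$.

Say that $D\in\Diff(X)$ \emph{vanishes at} $y$ if $(Du)(y)=0$ for all
$u\in\mathcal{O}_{X,y}$. This is a closed condition on $y$. Let
$I_n(y)\subseteq\cE_n$ be the subspace of operators vanishing at $y$. Then
$I_n(gy)=g\cdot I_n(y)$ for $g\in G$. So $N_nx$ lies in the closed set
\[
F_n=\{y\in X\mid I_n(x)\subseteq I_n(y)\}.
\]
The sets $F_n$ decrease, so they are equal to one set $F$ for large $n$.

Let $h\colon W\to G_x$ be a word family with $h(w_0)=1$. The morphism
$w\mapsto h(w)x$ is constant, so (\ref{eq_taylor}) gives
$h_R^*-1\in J\otimes I_n(x)$. This holds for every $n$. Hence, for $y\in F$, the
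morphism $w\mapsto h(w)y$ is constant on every infinitesimal neighborhood of $w_0$.
Since $W$ is a variety, it is constant. Thus $G_x^\circ$ fixes $F$ pointwise.

\smallbreak
\emph{Step 3.}
We show that for large $n$ we have $abx=bax$ for all $a,b\in N_n$.

Choose $n_0$ so that $F_n=F$ and $\dim N_nx$ is constant for $n\ge n_0$. Put
$N=N_{n_0}$ and $Y=Nx$, and let $H\subseteq\Aut(Y)$ be the group induced by $N$.
Apply Proposition \ref{prop_stab} to $N$ and $x$. The group
$N_x^\circ\subseteq G_x^\circ$ acts trivially on $Y$ by Step 2. So $H$ is algebraic
by Corollary \ref{cor_bounded}, and $H_x$ is finite. In particular
$\dim H=\dim Y$. For $n\ge n_0$, the image of $N_n$ in $H$ is generated by a family
containing $1$, so it is a closed connected subgroup. It has an orbit of dimension
$\dim Y$, and is therefore all of $H$.

Let $a,b\in N$, and choose a word family $h\colon W\to N$ containing $b$ with
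$h(w_0)=1$. For each $n\ge n_0$ there is $a_n\in N_n$ which agrees with $a$ on $Y$.
Since $a_n$ acts trivially on $\cE_n$, it commutes with $h_R$ by
(\ref{eq_taylor}). Thus the two morphisms
\[
w\mapsto ah(w)x=a_nh(w)x,\qquad w\mapsto h(w)ax=h(w)a_nx
\]
agree on the $n$-th infinitesimal neighborhood of $w_0$. As $n$ is arbitrary they
are equal, and $abx=bax$.

\smallbreak
\emph{Step 4.}
By Step 3, the closed sets $X_n=\{x\mid abx=bax\text{ for all }a,b\in N_n\}$ cover
$X$. Since $k$ is uncountable, some $X_n$ is $X$. Then $N_n$ is commutative, and
hence algebraic by Theorem \ref{thm_comm}. So $N_n$ lies in a power of $S$. The
same is then true of $G=S^lN_n$, and $G$ is algebraic.
\end{proof}

\begin{example}
In characteristic $p$, condition (b) for $n=1$ is not enough. Let $f_{(s,t)}$ be
the composite of $(a,b)\mapsto(a+s^pb^2,b)$ and $(a,b)\mapsto(a,b+t^pa^2)$ on
$\mathbb{A}^2$. Then $\cD_1(f)=k$, but $G(f)$ contains automorphisms of arbitrarily
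large degree.
\end{example}

Condition (b) holds whenever the family satisfies an exchange relation of the
following kind.

\begin{theorem}\label{thm_exchange}
Let $f\colon V\to\Aut(X)$ be a family. Let $u,v\colon V\times V\to V$ be morphisms
such that $(x,y)\mapsto(v(x,y),y)$ is an automorphism of $V\times V$ and
\[
f_xf_y=f_{u(x,y)}f_{v(x,y)}\qquad(x,y\in V).
\]
Then $G(f)$ is algebraic, and conjugation by any $f_x$ is an automorphism of this
algebraic group.
\end{theorem}
\begin{proof}
The relation is an equality of morphisms, so it holds for points with values in any
$k$-algebra $R$. Fix $x\in V$ and let $y,y'\in V(R)$. There is a unique
$x'\in V(R)$ with $v(x',y')=v(x,y)$. Put $z=u(x,y)$ and $z'=u(x',y')$. Comparing
the relations for $(x,y)$ and $(x',y')$ gives
$f_{x'}f_{y'}f_y^{-1}f_x^{-1}=f_{z'}f_z^{-1}$, that is,
\begin{equation}\label{eq_exchange}
f_x(f_{y'}f_y^{-1})f_x^{-1}=(f_xf_{x'}^{-1})(f_{z'}f_z^{-1}).
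\end{equation}

Let $\cE_n$ be the span of the products $D_1\cdots D_j$ with $D_i\in\cD_{n_i}(f)$
and $\sum n_i\le n$. It is finite dimensional. Suppose that $J^{n+1}=0$ and
$y'\equiv y$ modulo $J$. Then $x'\equiv x$ and $z'\equiv z$, so the right hand side
of (\ref{eq_exchange}) gives an element of $\Gamma(R,J)\subseteq R\otimes\cE_n$. By
the definition of $\cD_n(f)$, this means $f_x\cdot\cD_n(f)\subseteq\cE_n$. Hence
$f_x\cdot\cE_n\subseteq\cE_n$ for all $n$, and equality holds by finite
dimensionality. So $\cE_n$ is stable under $G(f)$, and
Theorem \ref{thm_criterion} shows that $G(f)$ is algebraic.

For $R=k$, (\ref{eq_exchange}) shows that conjugation by $f_x$ maps $G(f)$ into
itself. It is an injective endomorphism of a connected algebraic group, hence
bijective. Its inverse is a family in $G(f)$, hence a morphism.
\end{proof}

A \emph{non-degenerate solution of the Yang--Baxter equation} on a variety $X$ is a
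morphism $r(x,y)=(\sigma_x(y),\tau_y(x))$ from $X\times X$ to itself such that
$r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$, and such that $\sigma$ and $\tau$ are
families of automorphisms of $X$.

\begin{corollary}\label{cor_yb}
For such a solution, $G(\sigma)$ is an algebraic group. It is normal, with cyclic
quotient, in the permutation group $\langle\sigma_x\mid x\in X\rangle$. The same
holds for $\tau$.
\end{corollary}
\begin{proof}
The first and third components of the equation read
$\sigma_x\sigma_y=\sigma_{\sigma_x(y)}\sigma_{\tau_y(x)}$ and
$\tau_x\tau_y=\tau_{\tau_x(y)}\tau_{\sigma_y(x)}$. Apply
Theorem \ref{thm_exchange} to each.
\end{proof}

\section{Quandle varieties and their modules}

\subsection{Quandle varieties}

\begin{definition}[\cite{Takahashi2016}]
A \emph{quandle variety} is a variety $Q$ with a family $s\colon Q\to\Aut(Q)$ such
that $x\rhd y:=s_x(y)$ satisfies $x\rhd x=x$ and $s_xs_y=s_{x\rhd y}s_x$. An
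\emph{action} of $Q$ on a variety $X$ is a family $f\colon Q\to\Aut(X)$ with
$f_xf_y=f_{x\rhd y}f_x$. The \emph{groups of transvections} are $\Tr(Q)=G(s)$ and
$\Tr(Q,X)=G(f)$.
\end{definition}

The following is an algebraic form of Joyce's augmented quandles
(\cite{Joyce1982}).

\begin{construction}\label{const_aug}
Let $G$ be a connected algebraic group with an automorphism $\Phi$, and put
$\hat G=G\rtimes_\Phi\mathbb{Z}$. Let $\hat G$ act algebraically on a variety $Q$.
Let $\kappa\colon Q\to G\times\{1\}\subseteq\hat G$ be a morphism such that
\[
\kappa(gx)=g\kappa(x)g^{-1},\qquad\kappa(x)x=x\qquad(g\in\hat G,\ x\in Q).
\]
Then $x\rhd y=\kappa(x)y$ makes $Q$ a quandle variety. We call $(\hat G,\kappa)$ an
\emph{algebraic envelope} of $Q$.
\end{construction}

\begin{theorem}\label{thm_quandle}
Let $Q$ be a quandle variety.

(1) The group $\Tr(Q)$ is algebraic, and so is $\Tr(Q,X)$ for every action $f$ of
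$Q$ on a variety $X$.

(2) The quandle $Q$ has an algebraic envelope with $G=\Tr(Q)$. For every action $f$
on $X$ there is an algebraic envelope acting on $X$, with $G$ generated by the
elements $\kappa(x)\kappa(y)^{-1}$, such that $\kappa(x)$ acts as $f_x$.
\end{theorem}
\begin{proof}
(1)
Apply Theorem \ref{thm_exchange} with $u(x,y)=x\rhd y$ and $v(x,y)=x$.

(2)
Let $\tilde f_x=(s_x,f_x)$ act on $Q\times X$; for the first assertion take $X$ to
be a point. Put $G=G(\tilde f)$, fix $q\in Q$, and let $\Phi$ be conjugation by
$\tilde f_q$. Let $1\in\mathbb{Z}$ act as $\tilde f_q$, and put
$\kappa(x)=(\tilde f_x\tilde f_q^{-1},1)$. Then $\kappa$ is a morphism and
$\kappa(x)$ acts as $\tilde f_x$. The elements $\kappa(gx)$ and
$g\kappa(x)g^{-1}$ have the same image in $\mathbb{Z}$ and the same action on
$Q\times X$, so they are equal.
\end{proof}

Thus Construction \ref{const_aug} gives all quandle varieties. The next corollary
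was proved in \cite{Takahashi2016} under the hypotheses recalled in the
introduction, and part (2) was hoped for there in general.

\begin{corollary}
Let $Q$ be a quandle variety and $G=\Tr(Q)$.

(1) The orbit of $q\in Q$ is isomorphic to $G/H$ with the operation
$aH\rhd bH=a\Phi(a^{-1}b)H$. Here $\Phi$ is conjugation by $s_q$, and $H$ is a
closed subgroup scheme of $G^\Phi$.

(2) If $U\subseteq Q$ is a nonempty open subquandle, then $\Tr(U)\cong\Tr(Q)$.
\end{corollary}
\begin{proof}
(1)
Let $H$ be the stabilizer of $q$ as a group scheme. It centralizes $\kappa(q)$, and
$aq\rhd bq=a\kappa(q)a^{-1}bq=a\Phi(a^{-1}b)q$.

(2)
The group $\Tr(U)$ is identified with the subgroup of $G$ generated by the
$s_xs_y^{-1}$ with $x,y\in U$. This subgroup is closed, being generated by a family
containing $1$. Since $U$ is dense, it contains every $s_xs_y^{-1}$.
\end{proof}

\begin{example}\label{ex_sharp}
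On $\mathbb{C}^2$, put $(x,a)\rhd(y,b)=(y,b+F(x,y))$, where $F(x,x)=0$. The
transvections add to $b$ the sums of functions $F(x,\cdot)-F(x',\cdot)$. For
$F=(x-y)e^{xy}$ and for $F=(x-y)/(x+y)$ they form families of unbounded dimension.
So Theorem \ref{thm_quandle} fails for smooth, for holomorphic and for birational
operations.
\end{example}

\subsection{Modules}

\begin{definition}[cf.\ \cite{Takahashi2021}]
A \emph{module} over a quandle variety $Q$ is an algebraic vector bundle
$\cA\to Q$ whose total space is a quandle variety, such that $\rhd$ restricts to
linear maps $\cA_x\oplus\cA_y\to\cA_{x\rhd y}$.
\end{definition}

\begin{definition}
Let $(\hat G,\kappa)$ be an algebraic envelope of $Q$. A \emph{factorization}
consists of a $\hat G$-equivariant vector bundle $\cA$ on $Q$, a finite dimensional
rational representation $M$ of $\hat G$, and equivariant bundle maps
$i\colon\cA\to Q\times M$ and $e\colon Q\times M\to\cA$ such that, for all $x\in Q$,
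\[
i_xe_x=1-\kappa(x)\ \text{ on }M,\qquad e_xi_x=1-\kappa(x)\ \text{ on }\cA_x .
\]
It is \emph{effective} if $\bigcap_x\Ker e_x=0$, and \emph{minimal} if
$\sum_x i_x(\cA_x)=M$.
\end{definition}

\begin{theorem}\label{thm_module}
Let $Q$ be a quandle variety.

(1) A factorization makes $\cA$ a module over $Q$ by
\begin{equation}\label{eq_module}
a\rhd b=\kappa(x)b+e_{x\rhd y}(i_xa)\qquad(a\in\cA_x,\ b\in\cA_y).
\end{equation}

(2) Every module arises in this way from an effective and minimal factorization for
some algebraic envelope. The space $M$, the maps $i$ and $e$, and the operators
$\kappa(x)$ on $M$ are determined by the module up to a unique isomorphism.
\end{theorem}
\begin{proof}
(1)
The group $M\rtimes\hat G$ acts on $\cA$, with $m\in M$ acting as the translation
by the section $e(m)$. Consider the map $\lambda(a)=(i_xa,\kappa(x))$ from $\cA$ to
$M\rtimes\hat G$. It is $\hat G$-equivariant for conjugation. It is also
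$M$-equivariant, because
\[
m\lambda(a)m^{-1}=(i_xa+m-\kappa(x)m,\ \kappa(x))=\lambda(a+e_xm).
\]
Moreover $\lambda(a)a=\kappa(x)a+e_xi_xa=a$. So $a\rhd b=\lambda(a)b$ is a quandle
operation, and it is the operation (\ref{eq_module}).

\smallbreak
(2)
The zero section is a subquandle, so $Q$ acts on the variety $\cA$ by the bundle
automorphisms $f_x=s_{0_x}$. By Theorem \ref{thm_quandle} there is an algebraic
envelope acting on $\cA$, by automorphisms of both the bundle and the quandle, with
$\kappa(x)$ acting as $f_x$.

For $m\in H^0(Q,\cA)$, let $t_m$ be the translation of $\cA$ by $m$. For
$a\in\cA_x$, linearity gives $s_a=t_{i_xa}f_x$ for a unique section $i_xa$, which
depends linearly on $a$. Together these sections form an element of
\[
H^0(Q\times Q,\cA^\vee\boxtimes\cA)=H^0(Q,\cA^\vee)\otimes H^0(Q,\cA).
\]
So they span a finite dimensional space $M\subseteq H^0(Q,\cA)$, and $i$ is a
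bundle map. From $gs_ag^{-1}=s_{ga}$ we see that $M$ is $\hat G$-stable and that
$i$ is equivariant. Let $e$ be evaluation of sections. Then (\ref{eq_module})
holds, and $a\rhd a=a$ gives $e_xi_x=1-\kappa(x)$.

For $m\in M$, the translation $t_m$ is a product of maps $s_af_x^{-1}$, so it is a
quandle automorphism. Hence
\[
t_{m-\kappa(x)m}\,f_x=t_mf_xt_m^{-1}=s_{e_xm}=t_{i_xe_xm}\,f_x ,
\]
which gives $i_xe_x=1-\kappa(x)$. The factorization is effective and minimal by
construction. For any other such factorization, $e$ embeds $M$ in $H^0(Q,\cA)$, and
(\ref{eq_module}) shows that the image, $i$ and the operators $\kappa(x)$ are those
constructed above.
\end{proof}

\begin{remark}
Suppose that $1-\kappa(q)$ is invertible on $\cA_q$, as it is for a regular module.
Then $M=M_{\mathrm n}\oplus M_{\mathrm s}$, where
$M_{\mathrm n}=i_q(\cA_q)\cong\cA_q$ and $M_{\mathrm s}=\Ker e_q$, and $\kappa(q)$
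is the identity on $M_{\mathrm s}$. This is the kind of decomposition used in
\cite{Takahashi2024}, from which we have borrowed the terms effective and minimal.
\end{remark}

\section{Isolated fixed points}

A smooth quandle is defined like a quandle variety, with manifolds and $C^\infty$
maps. It is a \emph{regular $s$-manifold} if $1-d_xs_x$ is invertible for all $x$.

\begin{theorem}\label{thm_isolated}
Let $Q$ be a connected smooth quandle. Assume that the points $x$ which are
isolated fixed points of $s_x$ are dense in some nonempty open set. Then $Q$ is a
regular $s$-manifold, and its symmetries generate a transitive group. The same
holds for holomorphic quandles on connected complex manifolds.
\end{theorem}

The proof uses a lemma on Lie algebras.

\begin{lemma}\label{lem_lie}
Let $\fa$ be a finite dimensional Lie algebra over a field of characteristic $0$,
$\varphi$ an automorphism, and $\fh$ a subspace of $\Ker(\varphi-1)$. If $1$ is an
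eigenvalue of $\varphi$ on $\fa/\fh$, then there is $\xi\in\fa\setminus\fh$ such
that $(\ad\xi)^j(\varphi\xi-\xi)\in\fh$ for all $j\ge0$.
\end{lemma}
\begin{proof}
If $\Ker(\varphi-1)\ne\fh$, take $\xi$ in this kernel. Otherwise replace $\fa$ by
the generalized eigenspace for $1$, which is a subalgebra. Then $N=\log\varphi$ is
a nonzero nilpotent derivation with kernel $\fh$. It suffices to find $\xi$ such
that $N\xi$ is nonzero and lies in an $\ad\xi$-stable subspace of $\Ker N$, since
then $\varphi\xi-\xi=N\xi$. Let $N^m\ne0$ and $N^{m+1}=0$.

Suppose $m\ge2$. For $a,b\in\fa$, expanding $N^{2m-1}[a,b]=0$ gives
$[N^ma,N^{m-1}b]=-[N^{m-1}a,N^mb]$. Hence
\[
N^{2m-2}[a,Nb]=\left(\binom{2m-2}{m-1}-\binom{2m-2}{m}\right)[N^{m-1}a,N^mb].
\]
The coefficient is nonzero and $2m-2\ge m$, so $\ad(N^{m-1}a)$ preserves
$N^m\fa\subseteq\Ker N$. Take $\xi=N^{m-1}a$ with $N^ma\ne0$.

Suppose $m=1$, and let $\fb=\fa\rtimes\langle N\rangle$. Then $(\ad N)^2=0$ on
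$\fb$. For $b\in\fb$, expanding $\ad[N,[N,b]]=0$ gives $\ad N\,\ad b\,\ad N=0$, so
$\ad N\,\ad b$ is nilpotent. Thus $N$ is in the kernel of the Killing form, and
hence in the radical of $\fb$. Being $\ad$-nilpotent, it lies in the largest
nilpotent ideal $\fn$. Put $\fn^0=\fb$, $\fn^1=\fn$, and $\fn^{j+1}=[\fn,\fn^j]$
for $j\ge1$. Take the largest $j$ with $[N,\fn^j]\ne0$. Choose $b\in\fn^j$ with
$[N,b]\ne0$, and let $\xi$ be the $\fa$-component of $b$. Then $N\xi$ is a nonzero
element of the ideal $\fa\cap\fn^{j+1}\subseteq\Ker N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_isolated}]
The argument is the same in the smooth and holomorphic cases. Let $\mathfrak{d}$ be
the Lie algebra of vector fields $\xi$ such that $(\xi,\xi)$ is related to $\xi$ by
the map $\rhd\colon Q\times Q\to Q$. For a curve $x(t)$ with $x(0)=x$ and
$x'(0)=v$, let $\delta_v\in\mathfrak{d}$ be the derivative at $t=0$ of the
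automorphisms $s_{x(t)}s_x^{-1}$. The definition of $\mathfrak{d}$ says that
\begin{equation}\label{eq_der}
\xi-(s_x)_*\xi=\delta_{\xi(x)}\qquad(\xi\in\mathfrak{d},\ x\in Q).
\end{equation}
Let $\fg$ be the Lie algebra generated by all the $\delta_v$, and put
$E_x=\{\xi(x)\mid\xi\in\fg\}$.

\smallbreak
\emph{Step 1. Finitely many $\delta_v$ generate a finite dimensional algebra.}
Let $\xi\in\mathfrak{d}$ have zero $1$-jet at $x$. Differentiating (\ref{eq_der})
along $x(t)$ gives $[\delta_v,\xi]=0$. So each $\delta_v$ has a centralizer of
finite codimension. In the algebra generated by finitely many of them, the center
therefore has finite codimension. The derived algebra is then finite dimensional,
and so is the algebra.

\smallbreak
\emph{Step 2. If $x$ is an isolated fixed point of $s_x$, then $1-d_xs_x$ is
invertible on $E_x$.}
Choose a finite dimensional subalgebra $\fa\subseteq\fg$ which maps onto $E_x$ and
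contains $\delta_v$ for all $v\in T_xQ$. By (\ref{eq_der}) it is stable under
$\varphi=(s_x)_*$, and $\varphi$ is the identity on
$\fh=\{\xi\in\fa\mid\xi(x)=0\}$. On $\fa/\fh=E_x$ it induces $d_xs_x$.

Suppose that $1$ is an eigenvalue. Take $\xi$ as in Lemma \ref{lem_lie}, and let
$c$ be its integral curve through $x$, which is not constant. The pull-back of
$\eta=\varphi\xi-\xi$ by the local flow of $\xi$ is $e^{t\ad\xi}\eta\in\fh$. So
$\eta$ vanishes along $c$. Then $c$ and $s_x\circ c$ are both integral curves of
$\varphi\xi$ through $x$, and $s_x$ fixes $c$ pointwise. This is a contradiction.

\smallbreak
\emph{Step 3. There is a point $x$ at which $1-d_xs_x$ is invertible.}
The function $\dim E_y$ is lower semicontinuous, so it is locally constant on a
dense open set. Choose $x$ in this set which is an isolated fixed point of $s_x$.
By Frobenius' theorem there are coordinates $(u,w)$ near $x$ with $E=\Ker du$. The
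derivative of $y\mapsto y\rhd z$ takes values in $E$. So for $z$ near $x$,
\[
u(x\rhd z)=u(z\rhd z)=u(z).
\]
By Step 2 and the implicit function theorem, $s_x$ has a fixed point near $x$ on
each nearby level set of $u$. Since $x$ is isolated, there are no $u$-coordinates.
Hence $E_x=T_xQ$, and Step 2 gives the claim.

\smallbreak
\emph{Step 4.}
Put $\Delta(x)=\det(1-d_xs_x)$. The derivative of $y\mapsto y\rhd x$ at $x$ is
$1-d_xs_x$. So if $\Delta(x)\ne0$, the orbit of $x$ is open. Since $\Delta$ is
constant on orbits, each nonzero level set of $\Delta$ is open and closed. By
Step 3, $\Delta$ is a nonzero constant. All orbits are then open, so there is only
one.
\end{proof}

\begin{corollary}\label{cor_isolated}
Let $Q$ be a quandle variety in characteristic $0$ in which every $x$ is an
isolated fixed point of $s_x$. Then $Q$ is nonsingular, $\Tr(Q)$ is transitive on
$Q$, and every $1-d_xs_x$ is invertible.
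\end{corollary}
\begin{proof}
By the Lefschetz principle we may take $k=\mathbb{C}$. The nonsingular locus $U$ is
a connected open subquandle. By Theorem \ref{thm_isolated}, $U$ is regular and is
one orbit of the algebraic group $G=\Tr(Q)$.

Let $\varphi_y$ be the automorphism of $\mathrm{Lie}(G)$ induced by $s_y$. It
depends regularly on $y\in Q$ and is the identity on $\mathrm{Lie}(G_y)$. Its
characteristic polynomial is constant on $U$, and hence on $Q$. Taking $y\in U$, we
see that $1$ is a root of multiplicity $\dim G-\dim Q$. So
$\dim G_y\le\dim G-\dim Q$ for all $y\in Q$. Thus every orbit is dense, and $Q=U$.
\end{proof}

\begin{example}
(1)
One isolated fixed point is not enough in Theorem \ref{thm_isolated}. The operation
$y\rhd z=e^{\sqrt{-1}(|y|^2-|z|^2)}z$ makes $\mathbb{C}$ a smooth quandle. The
origin is an isolated fixed point of $s_0$, but $d_0s_0=1$.

(2)
Corollary \ref{cor_isolated} fails in characteristic $p$. On $\mathbb{G}_a^2$, put
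$x\rhd y=x+\Phi(y-x)$ with $\Phi(a,b)=(a+b^p,\ b+(a+b^p)^p)$. Then $x$ is the only
fixed point of $s_x$, but $d_xs_x=1$.
\end{example}

\end{document}
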